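\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
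\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\sy}[1]{\langle #1\rangle}
\newcommand{\quot}{/\!\!/}

\title[Higher Homotopy Groups of Moduli Spaces]{Higher Homotopy Groups of Moduli Spaces of Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the moduli space $\fX_{g,n}(G)$ of representations of a genus $g$ surface group with $n$ punctures in a connected reductive group $G$. For $n>0$ we list the simple groups for which $\pi_3(\fX_{g,n}(G))$ always vanishes, and we extend the answer to reductive groups. The list contains no group of type $F_4$, $E_6$, $E_7$ or $E_8$. For $n=0$, $g\geq 2$ and $G$ compact or complex with $s$ simple factors, we show that $\pi_2$ of every component is the sum of $\Z^s$ and a finite group. The finite group is zero when the derived group of $G$ is simply connected, but not in general.
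\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group which is compact, complex reductive, or real reductive in the sense of \cite{CFLO}, and put $DG=[G,G]$. Write $\Sigma_{g,n}$ for the orientable surface of genus $g$ with $n$ punctures. The closed conjugation orbits in $\hm(\pi_1\Sigma_{g,n},G)$ form the character variety $\fX_{g,n}(G)$. It is also a moduli space of flat bundles. When $n>0$, the group $\pi_1\Sigma_{g,n}$ is free of rank $r=2g+n-1$.

Biswas and Lawton \cite{BL} proved that $\pi_1(\fX_{g,n}(G))\cong\pi_1(G/DG)^r$ for $n>0$ and $G$ compact or complex. They also treated closed surfaces for the linear and unitary groups. The closed case was extended to the identity component for all compact and complex $G$ in \cite{BLR}, and to all components for compact $G$ in \cite{BMP}. Most work on higher homotopy groups concerns the smooth locus; see \cite{GLR}. For the whole singular space, Florentino, Lawton and Ramras \cite{FLR} showed that $\pi_2$ vanishes when $n>0$ and $G$ is a general or special linear or unitary group. For $\pi_2$ in genus one, see \cite{AGG}.

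This paper finds where higher homotopy first appears. For open surfaces this happens in degree three, and only for certain groups. Write the derived group of a maximal compact subgroup of $G$ as $(K_1\times\dots\times K_s)/C$, where each $K_i$ is simple and simply connected, and let $C_i$ be the projection of $C$ to $K_i$. We call the groups $K_i/C_i$ the \emph{simple quotients} of $G$. Consider the list
\begin{equation}\label{list}
\begin{gathered}
\SU(m),\quad \Sp(m),\quad \Spin(m),\quad G_2,\\
\SO(m)\ (m\geq5),\quad \SU(4m)/\{\pm1\},\quad \Sp(2m)/\{\pm1\},\quad \PSO(8),
\end{gathered}
\end{equation}
where $\Sp(m)$ is the compact symplectic group of rank $m$.

\begin{alphatheorem}\label{thm:open}
Let $n>0$ and $r=2g+n-1\geq4$.
\begin{enumerate}
\item If some simple quotient of $G$ is not in \eqref{list}, then $\pi_3(\fX_{g,n}(G))\neq0$.
\item If every simple quotient of $G$ is in \eqref{list}, and at most one of them is $\PSO(8)$, then $\pi_3(\fX_{g,n}(G))=0$.
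\end{enumerate}
Suppose that no simple quotient is the adjoint group of type $E_6$. Then both statements also hold for $r=3$. They hold for $r=2$ after all the groups $\SU(2m)/\{\pm1\}$ and $\Sp(m)/\{\pm1\}$ are added to the list.
\end{alphatheorem}

For example, let $G$ be compact or complex, semisimple and simply connected, and let $r\geq2$. Then $\fX_{g,n}(G)$ is $3$-connected if and only if $G$ has no factor $F_4$, $E_6$, $E_7$ or $E_8$. The condition on $\PSO(8)$ in (2) cannot be dropped; see Remark \ref{rem:pso8}.

For closed surfaces, higher homotopy appears in degree two.

\begin{alphatheorem}\label{thm:closed}
Let $g\geq2$, let $G$ be compact or complex reductive with $s$ simple factors, and let $X$ be any connected component of $\fX_{g,0}(G)$. Then
$$\pi_1(X)\cong\pi_1(G/DG)^{2g},\qquad \pi_2(X)\cong\Z^s\oplus F,$$
where $F$ is finite and every prime dividing $|F|$ divides $|\pi_1(DG)|$. In particular, $\pi_2(X)\cong\Z^s$ if $DG$ is simply connected. On the other hand, for every $g\geq 2$ there is a semisimple $G$ for which $F\neq0$ on the identity component.
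\end{alphatheorem}

\begin{remark}
The new content of Theorem \ref{thm:closed} is the statement about $\pi_2$. For $\pi_1$ we follow the method of \cite{BMP}. Bredon homology, our main tool, was applied to commuting elements in \cite{AGG}. The description of almost commuting elements by the alcove comes from \cite{BFM}. Our classes for the exceptional groups arise by changing one sign in the usual construction of non-toral elementary abelian subgroups \cite{Gr}.

We do not decide the case of adjoint $E_6$ for $r=2,3$, and we give no general criterion when several simple quotients are $\PSO(8)$. We also do not compute $F$ in general.
\end{remark}

\section{Open surfaces}\label{sec:open}

\subsection{Orbit spaces}
The facts in this subsection are also used in Section \ref{sec:closed}. Let a compact Lie group $L$ act on an $L$-CW complex $R$, with stabilizers $L_x$ and Borel construction $R_{hL}$. Our actions are semi-algebraic, so they fit this setting by \cite{PS}. Armstrong's theorem \cite{Ar} says that $R/L$ is simply connected if $R$ is simply connected and $L$ is generated by its identity component and the stabilizers.

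For a covariant coefficient system $\cM$, write $H_i(\cM)$ for the Bredon homology of $R$ \cite{Il}. The group $H_0(\cM)$ is the sum of the groups $\cM(L_x)$, modulo conjugation and the following relations: for a closed subgroup $H$, the image in $\cM(L_x)$ of an element of $\cM(H)$ depends only on the path component of $x$ in $R^H$.

We use three kinds of coefficients. Put $\cH_j(H)=H_j(BH;\Z)$. Let $\cC(H)$ be the free abelian group on the conjugacy classes $[h]$ of $\pi_0(H)$, modulo $[1]$. Let $\cN$ be the kernel of the surjection $\cC\to\cH_1$. The group $\cN(H)$ is generated by the symbols
$$\sy{h,k}=[h]+[k]-[hk].$$
For $h,k\in L_x$, let $\sy{h,k}_x$ be the corresponding element of $H_0(\cN)$.

\begin{lemma}\label{lem:ss}
Consider the natural maps $\iota:H_0(\cN)\to H_0(\cC)$ and $\epsilon:H_0(\cH_2)\to H_2(R_{hL})$.
\begin{enumerate}
\item[(a)] The sequence $H_2(R_{hL})\to H_2(R/L)\to H_0(\cH_1)\to H_1(R_{hL})$ is exact. The same holds for pairs.
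\item[(b)] If $\epsilon$ is onto, there is a natural surjection $H_3(R/L)\to\ker\iota$.
\item[(c)] Suppose that $\iota$ and $\epsilon$ are injective, that $H_1(\cC)=0$, and that $H_3(R_{hL})\to H_3(R/L)$ is zero. Then $H_3(R/L)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The skeleta of $R$ give a spectral sequence $E^2_{i,j}=H_i(\cH_j)\Rightarrow H_{i+j}(R_{hL})$ with $E^2_{i,0}=H_i(R/L)$. Part (a) is its sequence of low-degree terms. We also have an exact sequence $H_1(\cC)\to E^2_{1,1}\to\ker\iota\to0$. In (b) we have $E^\infty_{1,1}=0$, so $d^2:E^2_{3,0}\to E^2_{1,1}$ is onto. In (c) we have $E^2_{1,1}=0$, and no differential hits $E_{0,2}$. Hence $E^2_{3,0}=E^\infty_{3,0}=0$.
\end{proof}

\subsection{Reduction to simple groups}
Let $n>0$. By \cite{FL,CFLO}, replacing $G$ by a maximal compact subgroup does not change the homotopy type of $\fX_{g,n}(G)$. So let $G$ be compact, and write $DG=K/C$ with $K$ simply connected. Let $Z$ be the center of $K$. The group $Z^r$ acts by multiplication on
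$$Y=K^r/K.$$
The product of a torus and $Y/C^r$ is a covering space of $\fX_{g,n}(G)$. Hence $\pi_j(\fX_{g,n}(G))=\pi_j(Y/C^r)$ for $j\geq2$.

For $a,b\in Z^r$ put
\begin{align*}
J_a&=\{(x,h)\in K^r\times K: hxh^{-1}=ax\},\\
J_{a,b}&=\{(x,h,k): (x,h)\in J_a,\ (x,k)\in J_b\}.
\end{align*}
These map onto the fixed sets $Y^a$ and $Y^a\cap Y^b$. Note that $J_{a,b}\cong J_{b,a}\cong J_{a,ab}$. We call $h$ an \emph{intertwiner} for $a$. To \emph{deform} a triple is to move it along a path which preserves its commutation relations. We often use that the centralizer $Z_K(h)$ of an element of $K$ is connected.

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item[(a)] The spaces $J_a$ and $Y^a$ are connected.
\item[(b)] Any two elements of $Z^r$ have a common fixed point in $Y$.
\item[(c)] Let $K$ be simple, and exclude the case where $K=\SU(m)$ and the entries of $a$ generate $Z$. Then $J_a/K$ is simply connected. If also $J_{a,1}$ is connected, then $Y^a$ is simply connected.
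\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T$ be a maximal torus and $\mathfrak a\cong K/K$ a closed alcove. The center acts affinely on $\mathfrak a$. For $z\in Z$ there is $w_z\in N(T)$ such that $z\exp\xi=w_z\exp(z\cdot\xi)w_z^{-1}$ for all $\xi\in\mathfrak a$ \cite{BFM}. Let $\mathfrak a'$ be the convex set fixed by all the entries $a_l$. Every orbit in $J_a$ meets the connected subset
$$J'=\{(x,\exp\xi):\xi\in\mathfrak a',\ x_l\in w_{a_l^{-1}}Z_K(\exp\xi)\text{ for all }l\}.$$

(b) In $\SU(m)$, take $h,k$ whose commutator generates the center. Then monomials $x_l$ in $h,k$ realize any $a,b$. In general, by \cite{BdS}, $K$ has a subgroup of maximal rank which is covered by a product of special unitary groups. The elements of $Z$ lift to the center of this product.

(c) The vertices of the simplex $\mathfrak a'$ are the barycenters of the orbits of vertices of $\mathfrak a$. By hypothesis there are at least two orbits, so every wall of $\mathfrak a$ contains a vertex of $\mathfrak a'$. The part of $J'$ over the open star of a face deformation retracts to the fiber over an interior point of that face. By van Kampen's theorem, $\pi_1(J')$ is generated by the fundamental groups of the fibers, and hence by $\pi_1(T^r)$. Each simple coroot dies over a point of its wall. So $J'$ is simply connected.

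Now let $S\to S'$ be a surjection of compact polyhedra, with $S$ simply connected and $S\times_{S'}S$ connected. Its lift to the universal cover of $S'$ is constant on fibers, so it descends to a section. Thus $S'$ is simply connected. This applies to $J'\to J_a/K$, whose fibers are connected. It then applies to $J_a/K\to Y^a$, where the fiber product is an image of $J_{a,a}\cong J_{a,1}$.
\end{proof}

The next proposition lets us use the Hurewicz theorem.

\begin{proposition}\label{prop:two}
For every subgroup $A\subset Z^r$, the space $Y/A$ is $2$-connected.
\end{proposition}

\begin{proof}
Both $Y$ and $Y/A$ are simply connected by Armstrong's theorem. For $K$ acting on $R=K^r$, the space $R_{hK}$ is $2$-connected. Each $R^h$ is connected and contains the trivial representation, so $H_0(\cC)=0$ and $H_0(\cH_1)=0$. Lemma \ref{lem:ss}(a) gives $H_2(Y)=0$.

Now let $A$ act on $Y$. We have $H_j(Y_{hA})=H_j(A)$ for $j\leq2$. By Lemma \ref{lem:J}, $H_0(\cH_1)$ is generated by elements $[a]$, for $a\in A$, which satisfy $[a]+[b]=[ab]$. So it injects into $H_1(A)$. The generators $a\wedge b$ of $H_2(A)=\Lambda^2A$ come from stabilizers, so they map to zero in $H_2(Y/A)$. Hence $H_2(Y/A)=0$.
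\end{proof}

The proof also shows that Lemma \ref{lem:ss}(b) applies to both of these actions.

\begin{corollary}\label{cor:red}
Let $K=K_1\times K'$, so that $Y=Y_1\times Y'$, and let $A_1$ and $A'$ be the projections of $A\subset Z^r$. Then $\pi_3(Y/A)\to\pi_3(Y_1/A_1)$ is onto. It is an isomorphism if $Y'/B$ is $3$-connected for all $B\subset A'$.
\end{corollary}

\begin{proof}
The fibers of $Y/A\to Y_1/A_1$ have the form $Y'/B$, so they are $2$-connected. Apply the Vietoris--Begle theorem with coefficients in $\mathbb Q/\Z$, and then the Hurewicz theorem.
\end{proof}

\subsection{Vanishing}
Let $x$ be a tuple of isometries of $\R^m$, $\C^m$ or $\mathbb H^m$, and fix an orthogonal decomposition of $x$ into irreducibles. The centralizer of $x$ is a product of orthogonal, unitary and symplectic groups. So each of its components contains a \emph{sign matrix}, that is, an element which acts by $\pm1$ on each irreducible summand.

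\begin{proposition}\label{prop:sc}
If $K$ is $\SU(m)$, $\Sp(m)$, $\Spin(m)$ with $m\geq7$, or $G_2$, then $Y$ is $3$-connected.
\end{proposition}

\begin{proof}
Let $L$ be $\mathrm{PU}(m)$, $\Sp(m)$, $\SO(m)$ or $G_2$ respectively, acting on $R=K^r$. Call a closed subgroup $H\subset L$ \emph{tame} if every component of $R^H=(K^H)^r$ contains a point with connected stabilizer. This holds if there is $e\in K$ such that every component of $K^H$ meets $Z\cup Ze$. In particular, topologically cyclic subgroups are tame.

We claim that for every $x$ and every prime $p$ there is a finite abelian subgroup $E\subset L_x$ with two properties. Its image in $\pi_0(L_x)$ contains a Sylow $p$-subgroup, and each of its subgroups $H$ with two generators is tame.

For $\mathrm{PU}(m)$ all stabilizers are connected. For $\Sp(m)$ take the sign matrices; then $K^H$ is a product of symplectic groups.

For $\SO(m)$, the group $L_x$ is open in the centralizer of $x$ in $\Or(m)$, and we take the sign matrices in $L_x$. The group $H$ has at most four weight spaces $V_\beta\subset\R^m$. Choose unit vectors $v_\beta$ in those which are nonzero. Every component of $K^H$ contains, up to sign, a Clifford product of an even number of distinct $v_\beta$. The group $H$ acts on this element by the product of the weights, which is nontrivial if there are exactly two of them. Therefore
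\begin{equation}\label{spin}
\text{every component of $K^H$ contains $\pm1$ or $\pm e$,}
\end{equation}
where $e$ is the product of all four $v_\beta$, if there are four.

For $G_2$, recall that every compact Lie group has a finite subgroup which meets all its components. So a finite $p$-group $P\subset L_x$ maps onto a Sylow subgroup of $\pi_0(L_x)$. Assume $P\neq1$, and let $z\neq1$ be central in $P$. Then $M=Z_K(z)$ contains $P$ and the entries of $x$, and it is $\SO(4)$, $\SU(3)$, $\U(2)$ or a torus. In each case a finite abelian subgroup $E$ meets all components of $Z_M(x)\supset P$. Indeed, take sign matrices in $\SO(4)$, the center in $\SU(3)$, and the trivial group otherwise. For commuting $h,k\in G_2$, the group $\pi_0Z_K(h,k)$ embeds in the torsion of $\pi_1Z_K(h)$, which has order at most two. This proves the claim.

Next let $\Pi$ be a finite group, with a chosen Sylow subgroup for each prime. Then $\cN(\Pi)$ is generated by the images of $\cN(H)$, where $H$ is cyclic or is one of the chosen subgroups. To see this, note that the quotient of $\cC(\Pi)$ by these images is generated by classes of elements of prime power order. By the focal subgroup theorem it has order at most $|H_1(\Pi)|$. Since $\cN$ vanishes on connected groups, the claim gives $H_0(\cN)=0$.

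The sequence $H_2(BL_x^0)\to H_2(BL_x)\to H_2(\pi_0L_x)\to0$ is exact, and $H_2(E)=\Lambda^2E$. By transfer and the claim, $H_0(\cH_2)$ is generated by classes from connected subgroups, and hence by classes from circles. The fixed set of a circle is connected and contains the trivial representation. So $H_2(BL)\to H_0(\cH_2)$ is onto. Its composite with $\epsilon$ is split injective, so $\epsilon$ is injective.

Let $I=\{(x,h)\in R\times L:h\in L_x\}/L$. Filtering $I$ by the skeleta of $R$ gives a spectral sequence with bottom row $H_*(\Z\oplus\cC)$. So $H_1(I)$ maps onto $H_1(\cC)$. The space $I$ is the quotient of $J_1/K$ by $\ker(K\to L)$. This group fixes the point given by $x=1$ and the barycenter of the alcove. So $I$ is simply connected, and $H_1(\cC)=0$.

Finally, $H_3(R_{hL})$ is generated by $H_3(BL)$, placed at the trivial representation, and by $H_3$ of the $r$ factors of $K^r$. These classes vanish in $Y$, since $K/K$ is contractible. Now apply Lemma \ref{lem:ss}(c).
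\end{proof}

\begin{lemma}\label{lem:fin}
Let $Y$ be $3$-connected and $A\subset Z^r$. Suppose that, for all $a,b,c\in A$:
\begin{enumerate}
\item[(i)] $Y^a$ is simply connected;
\item[(ii)] $Y^a\cap Y^b$ is connected;
\item[(iii)] $Y^a\cap Y^b\cap Y^c$ is not empty.
\end{enumerate}
Then $Y/A$ is $3$-connected. In place of {\rm(ii)}, it is enough that the classes of $\sy{a,b}$ in $H_0(\cN)$ and of $a\wedge b$ in $H_0(\cH_2)$ are independent of $y\in Y^a\cap Y^b$.
\end{lemma}

\begin{proof}
We have $H_j(Y_{hA})=H_j(A)$ for $j\leq3$. By the K\"unneth formula, $H_3(A)$ is generated by classes from subgroups with three generators. So it maps to zero in $H_3(Y/A)$. Since $H_j(\cC)=\bigoplus_{a\neq1}H_j(Y^a/A)$, we have $H_0(\cC)=\cC(A)$, and $H_1(\cC)=0$ by Armstrong's theorem.

The group $\cN(A)$ is presented by the symbols $\sy{a,b}$ and the relations of a normalized symmetric $2$-cocycle. This holds because such cocycles with values in $\mathbb Q/\Z$ are coboundaries. The group $\Lambda^2A$ is presented by the $a\wedge b$ and the relations of an alternating bilinear map. Each relation involves at most three elements of $A$. So the maps $H_0(\cN)\to\cN(A)$ and $H_0(\cH_2)\to\Lambda^2A$ have inverses, and Lemma \ref{lem:ss}(c) applies.
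\end{proof}

We regard $a,b\in\{\pm1\}^r$ as characters of the free group. Let $x$ be an orthogonal, unitary or symplectic representation which is isomorphic to $ax$ and $bx$. It is an orthogonal sum of minimal subrepresentations with this property, which we call \emph{blocks}. A block is the sum of the distinct twists of one irreducible representation $W$.

\begin{lemma}\label{lem:block}
On a block there are isometric intertwiners $h,k$ for $a,b$ such that each of $h^2$, $k^2$ and $[h,k]$ is $\pm1$.
\end{lemma}

\begin{proof}
If $aW\not\cong W$, the summands are exchanged in pairs, and we can take $h^2=1$. Otherwise choose $h$ on $W$. Then $h^2$ lies in the division algebra $\mathrm{End}(W)$. If $h^2\neq\pm1$, divide $h$ by a square root of $h^2$ in $\R[h^2]\cong\C$. Use the resulting $h$ on all twists of $W$. Choose $k$ in the same way.

The element $t=(hk)^2$ commutes with $x$ and is inverted by $h$ and by $k$. By minimality, $t+t^{-1}$ is a scalar. If $t\neq\pm1$, multiply $k$ by a square root of $t^{-1}$ in $\R[t]\cong\C$. This preserves $k^2$ and makes $t=1$. Finally, $[h,k]=\pm t$.
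\end{proof}

\begin{proposition}\label{prop:quot}
Let $K/C$ be $\SO(m)$ with $m\geq7$. Alternatively, let it be $\Sp(m)/\{\pm1\}$ or $\SU(2m)/\{\pm1\}$, where $m$ is even or $r=2$. Then $Y/A$ is $3$-connected for every $A\subset C^r$.
\end{proposition}

\begin{proof}
We check the conditions of Lemma \ref{lem:fin}. A lift to $\Spin(5)=\Sp(2)$ of $1\oplus a\oplus b\oplus c\oplus abc$ is fixed by $a$, $b$ and $c$. This gives (iii) for $\Spin(m)$, and by diagonal embedding for $\Sp(m)\subset\SU(2m)$ with $m$ even. For $r=2$, use Lemma \ref{lem:J}(b).

\emph{The orthogonal case.} We show that $J_{a,b}$ is connected, which gives (i) and (ii). Deform $h,k$ to sign matrices, and then deform $x$ to be diagonal. Now $\R^m$ is a sum of lines $(\chi,\beta)$, where $\chi\in\{\pm1\}^r$ records $x$ and $\beta\in\{\pm1\}^2$ records $(h,k)$. Among lines with the same $\beta$, a deformation can change the $\chi$ in any way which preserves their product. The same holds with $\chi$ and $\beta$ exchanged.

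First make $\chi$ trivial on all but one line for each $\beta$. Then redistribute $\beta$ on the remaining lines to reach
$$\bigoplus_\beta(\chi_\beta,\beta)\ \oplus\ \bigoplus_{\beta\neq1}(1,\beta)\ \oplus\ (1,1)^{m-7}.$$
Change the first two sums to $\bigoplus_\beta(\chi_1,\beta)$ and $\bigoplus_{\beta\neq1}(\chi_1\chi_\beta,\beta)$. The first of these deforms to $(\chi_1,1)^4$ and then to $(1,1)^4$. We are left with a triple in $\SO(3)$ which is determined by $a$ and $b$. Its lifts to $K$ are joined by paths, because $\Spin(m-3)$ is connected and contains $-1$.

\emph{Condition {\rm(i)} in the other cases.} We show that $J_{a,1}$ is connected. By Lemma \ref{lem:J}(a), it suffices to deform $k$ to $1$. If $k$ is central, deform $(x,h)$ until all $x_l$ are powers of one element. Then $x$ has connected centralizer, and we are done.

In $\SU(2m)$ we can always deform $k$ into the center. In $\Sp(m)$, deform $k$ to a sign matrix, and deform $h$ to a sign matrix times the intertwiner of Lemma \ref{lem:block}. On an irreducible block, $k$ is now central. Any other block is $W\otimes_\R(1\oplus a)$, with $h,k\in1\otimes\Or(2)$. Deforming $W$ to the trivial representation makes the centralizer of $x$ connected.

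This proves (i), unless $K=\SU(2)$ and $a\neq1$. In that case $r=2$ and $Y^a$ is an interval.

\emph{Condition {\rm(ii)} in the other cases.} We may assume that $a,b$ are independent. After a change of basis of the free group, $a=(-1,1,1,\dots)$ and $b=(1,-1,1,\dots)$. Let $Q=(\bi,\bj,1,\dots,1)\in\Sp(1)^r$. It has intertwiners $\bj,\bi$. We join every point of $Y^a\cap Y^b$ to $Q^{\oplus m}$.

Take a symplectic block, with $h,k$ as in Lemma \ref{lem:block}. Twisting by $x$ permutes the irreducible constituents of $(h,k)$ transitively. So this pair is determined up to conjugacy by its dimension and the three signs. If all signs are $-1$, the block is $Q\otimes_\R W$ with $W$ orthogonal.

Otherwise the centralizer of $(h,k)$ is $\Sp(d)$, $\U(d)^2$ or $\Sp(d)^4$, and the quaternionic dimension is $2d$, $2d$ or $4d$ respectively. In each case there is an orthogonal pair $(h',k')$ of that dimension with the opposite three signs. So $(h,k)$ is conjugate to $(\bj\otimes h',\bi\otimes k')$. Since the centralizer is connected, $x$ deforms to a multiple of $Q$.

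Thus every point is joined to some $Q\otimes(\chi\oplus1^{m-1})$ with $\chi\in\{\pm1\}^r$. The same is true for $\SU(2m)$. Indeed, centralizers in unitary groups are connected, so the argument above deforms $x$ to $Q^{\oplus m}$ in $\U(2m)$. Rescale this path so that it stays in $\SU(2m)$. It then ends at some $Q\otimes W$ with $(\det W)^2=1$, and $W$ deforms to $\det W\oplus1^{m-1}$.

If $r=2$, then $\chi Q\cong Q$ and we are done. Otherwise $m\geq2$. Fix a reflection $\sigma\in\Or(2)$, and deform $\chi\oplus1$ to a tuple $W\in\Or(2)^r$ with $\sigma W\sigma^{-1}=aW$. Then $Q\otimes W$ has the commuting intertwiners $1\otimes\sigma$ and $\bi\otimes1$. As above, it deforms to $Q^{\oplus2}$.
\end{proof}

\begin{proposition}\label{prop:pso8}
If $K=\Spin(8)$, then $Y/Z^r$ is $3$-connected.
\end{proposition}

\begin{proof}
For $a\in Z^r$, let $\bar a\in\{\pm1\}^r$ be its image under $K\to\SO(8)$. Call a triple in $J_{a,b}$ \emph{standard} if $h,k$ act on $\R^8$ as commuting involutions with four weight spaces of dimension two.

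\emph{Step 1. Standard triples exist, and they lie in one component of $J_{a,b}$. This component contains every triple with values in $\SO(4)\times\SO(4)$.}

We use the map $\Sp(1)^4=\Spin(4)^2\to K$. A standard pair $(h,k)$ is conjugate to the image of $(\bj,\bj,\bj,\bj)$, $(\bi,\bi,\bi,\bi)$. Lift the entries of $a,b$ to central elements of $\Sp(1)^4$ with first coordinate $1$. Realize these lifts by a tuple $x$ with first coordinates $1$.

The fixed group of a standard pair contains $-1$ in its identity component. So by \eqref{spin}, every standard triple deforms to one obtained from $(x,h,k)$ by changing some first coordinates of $x$ to $-1$. These triples are joined to each other, because $J_{1,1}$ is connected for $\Sp(1)$ by the preceding proof.

A triple in $\Sp(1)$ can always be deformed until $(h,k)=(\bj,\bi)$. If its two twists are independent, then $h$, $k$ and $hk$ have trace zero, and it suffices to conjugate. If they are dependent, the space of triples is connected. This proves Step 1.

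\emph{Step 2. If $\bar a,\bar b$ are dependent, then $J_{a,b}$ is connected.}

We may assume $\bar b=1$. By the orthogonal case above, we may also assume $\bar a\neq1$. Deform $h,k$ block by block, as in the proof of condition (i). On an irreducible block we get $k=\pm1$ and $h^2=\pm1$. On any other block we get $h,k\in1\otimes\Or(2)$. In both cases, a deformation of $x$ splits the block into planes. So $\R^8$ is a sum of four planes. On each of them, $k$ is $\pm1$ or a reflection. Moreover $\det x=\bar a$ on each plane with $(\det h,\det k)\neq(-,+)$.

If two planes have the same $(\det x,\det h,\det k)$, the triple lies in $\SO(4)\times\SO(4)$. Suppose that no two do. Since the total determinants are trivial, there are two possibilities.

In the first, all four planes have type $(-,+)$. If $k=1$ on exactly two of them, the triple is standard. If not, three planes carry the same $(h,k)$, and a deformation of $x$ makes two of them isomorphic.

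In the second, each of the four types occurs once. Then $\det x=\bar a$ on the plane of type $(-,+)$, so $x=\chi\oplus\chi\bar a$ there for some $\chi$. On the plane of type $(+,+)$ the centralizer of $h$ is $\SO(2)$, and we deform $x$ to the same representation. On the sum of these two planes, multiply $k$ by $-1$ on the $\chi$-isotypic subspace. This is a deformation, and it turns the two types into $(-,-)$ and $(+,-)$. In either case Step 1 now applies.

\emph{Step 3. Let $\bar a,\bar b$ be independent. After multiplying $h,k$ by elements which centralize $x$ in $\SO(8)$, any triple deforms to a standard one.}

We first show that the intertwiners of Lemma \ref{lem:block} have total determinant one. If all irreducible summands of $x$ have even dimension, the centralizer of $x$ in $\Or(8)$ lies in $\SO(8)$, and this is clear. Otherwise $x$ has a block which is a sum of four characters, and $\det x=1$ on this block and on its complement. On a block of dimension four we have $\det h=\det k=1$. On a block of dimension two, exactly one of $h,k,hk$ is a rotation, and $\det x$ is the corresponding twist. So if the complement consists of two planes, they have the same type, and again $\det h=\det k=1$.

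Use these intertwiners, and deform $x$ so that the blocks split into pieces of dimension two and four. The number of planes is even, and the total determinants are trivial. Hence each of the three types of plane occurs an even number of times. So $\R^8$ is a sum of two pieces of dimension four, on each of which $h^2$, $k^2$ and $[h,k]$ are scalars. If all these scalars are $1$, the triple is standard. Otherwise one of $h,k,hk$ is a complex structure on one piece. Each $x_l$ is linear or antilinear for it, so $\det x=1$ on that piece. The triple then lies in $\SO(4)\times\SO(4)$.

\emph{Step 4. Conclusion.}

Take three commuting involutions of $\R^8$ with eight weight lines. Any element of $Z^3$ occurs as the triple of their commutators with some element of $K$. Indeed, translations of the weights realize all classes modulo $\{\pm1\}^3$, and the products $v_\beta v_{\beta'}$ realize $\{\pm1\}^3$. This proves (iii). Step 2 gives (i).

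For either kind of symbol in Lemma \ref{lem:fin}, let $\tau_y(a,b)$ be its class at $y$ minus its class at a standard triple. The standard classes satisfy the cocycle identity, as we see at the points just constructed. So $\tau_y$ is a $2$-cocycle on the stabilizer of $y$. By Step 2 it vanishes when $\bar a,\bar b$ are dependent. The cocycle identity then shows that $\tau_y(a,b)$ depends only on $\bar a$ and $\bar b$. By Step 3 it is zero, and Lemma \ref{lem:fin} applies.
\end{proof}

\subsection{Non-vanishing}
We detect classes in $\ker\iota$ by the following lemma.

\begin{lemma}\label{lem:det}
Let $L$ act on $R$, and let $\beta_x:L_x\to\F_p^2$ be continuous homomorphisms, compatible with conjugation. Suppose that whenever $\beta_x$ is onto on a closed subgroup $H\subset L_x$, the restriction $\beta_{x'}|_H$ is the same for all $x'$ in the path component of $x$ in $R^H$. Fix a basis $e_1,e_2$ of $\F_p^2$. Then there is a homomorphism $\Phi:H_0(\cN)\to\F_p$ such that $\Phi\sy{h,k}_x$ is $1$ if $(\beta_xh,\beta_xk)=(e_1,e_2)$, and is $0$ if $\beta_xh,\beta_xk$ are dependent.
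\end{lemma}

\begin{proof}
Define $f:\F_p^2\to\F_p$ by $f(te_1+te_2)=-t$, and $f=0$ off this line. Restrict the map $[h]\mapsto f(\beta_xh)$ to $\cN(L_x)$. Since $f$ is additive on every line, this map kills $\cN(H)$ unless $\beta_x|_H$ is onto. So the relations of $H_0(\cN)$ are respected.
\end{proof}

For $A\subset Z^r$ acting on $Y$, such data arise as follows. Take a homomorphism $\alpha:A\to\F_p^2$, and put $Y_\alpha=\{y:\alpha(A_y)=\F_p^2\}$. Let $\Omega$ be an $A$-invariant, open and closed subset of $Y_\alpha$. Put $\beta_y=\alpha$ for $y\in\Omega$, and $\beta_y=0$ otherwise.

\begin{corollary}\label{cor:det}
Suppose that $\alpha(a),\alpha(b)$ are independent, and that $Y^a\cap Y^b$ contains points $y\in\Omega$ and $y'\notin\Omega$. Then $\pi_3(Y/A)\neq0$.

In particular, $\pi_3(Y/A)\neq0$ if $A$ is elementary abelian and there is $y$ such that $B=A_y$ has rank two, $y$ is isolated in $Y^B$, and $Y^B\neq Ay$.
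\end{corollary}

\begin{proof}
The element $\sy{a,b}_y-\sy{a,b}_{y'}$ lies in $\ker\iota$, and $\Phi$ takes it to $1$. Apply Lemma \ref{lem:ss}(b). For the last statement, let $\alpha$ be a retraction onto $B$, and let $\Omega=Ay$.
\end{proof}

By the slice theorem, $[x]$ is isolated in $Y^a\cap Y^b$ if every pair of intertwiners $h,k$ at $x$ has finite centralizer in $K$.

\begin{proposition}\label{prop:odd}
Let $K/C$ be $\SU(2m)/\{\pm1\}$ or $\Sp(m)/\{\pm1\}$ with $m$ odd, and let $r=3$. Then $\pi_3(Y/C^3)\neq0$.
\end{proposition}

\begin{proof}
The group $A=\{\pm1\}^3$ has no fixed point in $Y$. To see this, let $W$ be an irreducible complex representation. Its dimension is even if it is isomorphic to a nontrivial twist. If it is isomorphic to all eight twists, then the intertwiners for some subgroup of rank two commute. Their four weight spaces are permuted transitively, so $4$ divides $\dim W$. In every case, the sum of the distinct twists of $W$ has dimension divisible by $4$.

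Fix a nontrivial element of $A$, and consider the four subgroups of rank two which do not contain it. For each of them choose generators $a,b$ and a fixed point $y$. Let $\gamma$ be the sum of the four symbols $\sy{a,b}_y$. Each nontrivial element of $A$ lies in none or two of these subgroups, so $\iota(\gamma)\in2\,\cC(A)$. Since $\iota\sy{a,a}_y=2[a]$, we can subtract symbols of this form from $\gamma$ to get $\gamma'\in\ker\iota$.

Let $B$ be one of the four subgroups, let $\alpha$ be a retraction onto $B$, and let $\Omega=Y^B$. This set is open in $Y_\alpha$ because $Y^A=\emptyset$. Then $\Phi(\gamma')=1$.
\end{proof}

For the remaining classical groups we need an invariant. Let $\mathbb K=\C$ and let $q>2$ be a power of a prime $p$, or else let $\mathbb K=\R$ and $q=p=2$. The group $B=\mu_q^2$ acts by twisting on pairs of isometries of $\mathbb K^m$. Call a pair \emph{invariant} if it is isomorphic to all its twists. If $W$ is invariant and absolutely irreducible, its intertwiners form a projective representation of $B$. Let $e(W)$ be its class in $H^2(B;S^1)$ or $H^2(B;\{\pm1\})$.

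Let $V_0=(P,Q)$ be the pair of clock and shift matrices on $\mathbb K^q$. Let $V_1$ be $(P^{-1},Q)$ if $\mathbb K=\C$, and $(P,PQ)$ if $\mathbb K=\R$. Then $e(V_0)$ and $e(V_1)$ are nontrivial and distinct. Call $W$ \emph{counted} if it is invariant and absolutely irreducible with $e(W)=e(V_0)$. Its intertwiners then span a copy of $\mathrm{End}_{\mathbb K}(\mathbb K^q)$, so $W=V_0\otimes U$ with $U$ irreducible. For a pair $x$, let $\nu(x)$ be the sum of $\dim W/q$ over its counted irreducible summands, with multiplicity.

\begin{lemma}\label{lem:nu}
Modulo $p$, the function $\nu$ is locally constant on invariant pairs.
\end{lemma}

\begin{proof}
Put $\cE_b(x)=\{h\in\mathrm{End}(\mathbb K^m):hx=bxh\}$. Let $x'$ be invariant and close to $x$. By the slice theorem, after conjugating $x'$ we have $\cE_b(x')\subset\cE_b(x)$ for all $b$. So any decomposition of $x'$ is also a decomposition of $x$. We may therefore assume that $x'$ is the sum of the distinct twists of one irreducible representation.

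Suppose first that $x'$ is not counted, so $\nu(x')=0$. Let $W$ be counted, with intertwiners $w_b$. An element $h\in\cE_b(x')$ acts on $N=\hm(W,x)$ by $\phi\mapsto h\phi w_b^{-1}$. If $x'$ is reducible, the projections onto its summands split $N$ into pieces which $B$ permutes transitively. If $x'$ is irreducible but not absolutely irreducible, then $N$ has a complex structure. Otherwise $N$ is a projective representation of $B$ with the nontrivial class $e(x')/e(V_0)$. In each case $p$ divides $\dim N$. So $\nu(x)\equiv0$.

Now suppose that $x'$ is counted. Then $x=V_0\otimes U$ for some $U$. We use the formula
\begin{equation}\label{hom}
\hm(V_0\otimes U',V_0\otimes U'')=\bigoplus_{b\in B}\hm(bU',U'').
\end{equation}
Let $U'$ be an irreducible summand of $U$. If $p\nmid\dim U'$, then $U'$ is absolutely irreducible, and its determinant distinguishes it from its nontrivial twists. So $V_0\otimes U'$ is counted. If $p\mid\dim U'$, then by \eqref{hom} every counted summand of $V_0\otimes U'$ has dimension $q\dim U'$, and contributes $0$ modulo $p$. Hence $\nu(x)\equiv\dim U=\nu(x')$.
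\end{proof}

\begin{proposition}\label{prop:cl}
Let $r=2$. Suppose that $K=\SU(m)$ and $|C|\geq3$, or that $K=\Spin(m)$ with $m\geq10$ and some $c\in C$ acts as $-1$ on $\R^m$. Then $\pi_3(Y/C^2)\neq0$.
\end{proposition}

\begin{proof}
Put $A=C^2$. In the first case, choose $p$ so that the $p$-part $q$ of $|C|$ exceeds two, and let $\alpha$ be the map $A\to A/A^p$. In the second case, let $\alpha$ be given by the action of $C$ on $\R^m$. Points of $Y_\alpha$ give invariant pairs, and $\nu$ is $A$-invariant. By Corollary \ref{cor:det} and Lemma \ref{lem:nu}, it suffices to find two points of a suitable $Y^a\cap Y^b$ at which $\nu$ differs by one.

For $\SU(m)$, take $V_0\oplus V_1^{m/q-1}$ and $V_1^{m/q}$, rescaled to have determinant one.

For $\Spin(m)$, let $a=(c,1)$ and $b=(1,c)$. Write $m=6+2j+4d$ with $j\in\{0,1\}$ and $d\geq1$. Let $T$ be the sum of the four sign characters, with permutation matrices as intertwiners. For $t=0,1$, start from
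$$x=V_t\oplus V_1^j\oplus T\oplus T^d.$$
On the first copy of $T$, multiply $h$ and $k$ by sign matrices so that their total determinants are one. On $T^d$, the intertwiners are commuting involutions with four weights $\beta$. Multiply $x_1,x_2$ by reflections in weight vectors $v_\beta$ so that their determinants are one, and lift the triple to $K$. The commutators are now correct up to $\pm1$. We correct these signs by multiplying $x_1,x_2$ by products $v_\beta v_{\beta'}$.

The last summand still has commuting involutions as intertwiners. As in the proof of Lemma \ref{lem:nu}, every counted representation has even multiplicity in it. So $\nu\equiv1-t$ modulo $2$.
\end{proof}

We turn to the exceptional groups. By \cite{BdS} (see \cite{Yo} for the global forms), $K$ has a maximal connected subgroup $M=\tM/\Delta$ of maximal rank, as follows:
$$\begin{array}{c|cccc}
K&F_4&E_6&E_7&E_8\\ \hline
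\tM&\SU(3)^2&\SU(3)^3&\SU(3)\times\SU(6)&\SU(5)^2\\
p&3&3&3&5
\end{array}$$
The group $\Delta$ is generated by an element $\delta=(\zeta_j)_j$ whose entries are primitive $p$-th roots of unity, and $Z(M)/Z$ has order $p$. Choose a factor $j_0$ whose element $\zeta_{j_0}$ is not central in $K$.

In the $j$-th factor take clock and shift matrices $P_j,Q_j\in\SU(p)$ with $[P_j,Q_j]=\zeta_j$. In $\SU(6)$ we let them act on $\C^3\otimes\C^2$. Put $P=(P_j)$ and $Q=(Q_j)$. Let $P',Q'$ be obtained from $P,Q$ by inverting the entry $j_0$, and consider the pairs
$$u=(P,Q'),\qquad u'=(P',Q).$$
Since $p$ is odd, the image of $z=[P,Q']=\delta\zeta_{j_0}^{-2}$ is not central in $K$. So its centralizer is $M$.

The pairs $u$ and $u'$ have the same centralizer $S$ in $\tM$. It is $\mu_3^2\times\SU(2)$ for $E_7$, and it is the center otherwise. Thus the finite $p$-subgroups of $S$ are abelian. The two pairs are conjugate by an element of $\SU(p)$ in the factor $j_0$, and this element commutes with $S$.

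Call a pair in $\tM$ \emph{special} if it is conjugate to $(Ps_1,Q's_2)$ with $s_1,s_2\in S$. Call pairs $x,y$ \emph{linked} if
$$[x_1,y_1]=[x_2,y_2]=1,\qquad [x_1,y_2]=[y_1,x_2]=\delta.$$
This relation is symmetric, and $u,u'$ are linked.

\begin{lemma}\label{lem:special}
\begin{enumerate}
\item[(a)] A pair which is linked to a special pair is special.
\item[(b)] If $h\in K$ conjugates the image of one special pair to the image of another, then $h\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y$ be linked to $x=(Ps_1,Q's_2)$. We may assume that the centralizer of $x$ lies in $S$. Only the factor $\SU(6)$ needs an argument. There $x=V\otimes W$ with $\dim W=2$. By \eqref{hom}, the centralizer lies in $S$ unless $W\cong\chi W$ for a character $\chi$ of order three. This cannot happen, because $\det(\chi W)=\chi^2\det W$.

Since $u'$ is also linked to $x$, we get $y=(P't_1,Qt_2)$ with $t_1,t_2\in S$. So $y$ is special.

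(b) Let $x,x'$ be special. It suffices to show that $(z,z)$ lies in the closed subgroup generated by $(x_1,x_1')$ and $(x_2,x_2')$, for then $h$ commutes with the image of $z$. As $z$ is central in $\tM$, we may take $x=(Ps_1,Q's_2)$ and $x'=(Ps'_1,Q's'_2)$.

The elements $P,Q'$ generate a Heisenberg group $\Gamma$ of order $p^3$, whose center is generated by $z$. Let $\Lambda\subset\Gamma\times S\times S$ be the closed subgroup generated by $(P,s_1,s_1')$ and $(Q',s_2,s_2')$. Some finite $p$-subgroup of $\Lambda$ maps onto $\Gamma$. It is not abelian, so $\Lambda$ does not embed in $S\times S$. Thus $\Lambda\cap\Gamma$ is a nontrivial normal subgroup of $\Gamma$, and it contains $z$.
\end{proof}

\begin{proposition}\label{prop:exc}
Let $K$ be $F_4$, $E_6$, $E_7$ or $E_8$. Let $r=4$ if $K/C$ is adjoint of type $E_6$, and let $r=2$ otherwise. Then $\pi_3(Y/C^r)\neq0$.
\end{proposition}

\begin{proof}
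First let $C=1$, and let $K$ act on $R=K^2$. If $x$ is the image of a special pair, then $K_x\subset M$. Taking commutators of lifts to $\tM$, we define
$$\beta_x(h)=([h,x_1],[h,x_2])\in\Delta^2\cong\F_p^2.$$
By Lemma \ref{lem:special}(b), this definition extends consistently to all $K$-conjugates of such points. Put $\beta_x=0$ at all other points.

Suppose that $\beta_x$ is onto on $H$. Then $H$ contains the image of a pair $y$ linked to $x$. This pair is special, so $R^H\subset M^2$. The commutators of lifts lie in the finite group $\Delta$, so they are constant along paths in $R^H$. Hence every $x'$ in the path component of $x$ is linked to $y$. It is therefore special, and $\beta_{x'}|_H=\beta_x|_H$.

Lemma \ref{lem:det} now gives $\Phi$ with $\Phi\sy{P',Q}_u=1$. Since $H_0(\cC)=0$, Lemma \ref{lem:ss}(b) gives a surjection $H_3(Y)\to\F_p$.

This surjection is invariant under $Z^2$. For $E_7$, the order of $Z^2$ is prime to $p=3$. So $H^3(Y/Z^2;\F_3)\neq0$ by transfer.

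Finally let $K=E_6$, $C=Z$ and $r=4$. Let $E\subset\tM$ be the finite group generated by all the $P_j,Q_j$. It consists of the elements which commute with $u$, or equally with $u'$, modulo the center of $\tM$. Commutators in $Z(M)/Z$ define an alternating form on $E/Z(\tM)=\F_3^6$. The three factors of $M$ are conjugate in $K$, so no $\zeta_j$ is central in $K$. Hence this form is nondegenerate.

Let $(\zeta_j^{t_j})_j$ map to a generator of $Z$. Define $x_3,x_4$ by raising the $j$-th entries of $P,Q'$ to the power $t_j$. The entries of $x=(P,Q',x_3,x_4)$ then span the orthogonal complement of $u'$ in $\F_3^6$.

If $hxh^{-1}\in Z^4x$ in $K$, then $h\in M$ by Lemma \ref{lem:special}(b). So $h$ lifts to $E$, and its class lies in the span of $u'$. Thus the stabilizer of $y=[x]$ is $B=1\times1\times Z\times Z$. Moreover, any intertwiners for suitable generators of $B$ agree with $u'$ up to $Z(M)$. Such a pair is special, and its centralizer in $K$ is finite. So $y$ is isolated in $Y^B$. The point $[1,1,x_3,x_4]$ lies in $Y^B$ but not in $Z^4y$. Corollary \ref{cor:det} completes the proof.
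\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
We use the isomorphisms $\SO(5)=\Sp(2)/\{\pm1\}$ and $\SO(6)=\SU(4)/\{\pm1\}$. By triality, the three quotients of $\Spin(8)$ by a subgroup of order two are all $\SO(8)$. So every compact simple group outside \eqref{list} occurs in Proposition \ref{prop:odd}, \ref{prop:cl} or \ref{prop:exc}. The character variety in rank $r$ is a retract of the one in rank $r+1$. Hence (1) follows from Corollary \ref{cor:red}, in the stated ranges of $r$.

For (2), consider the factors whose simple quotient is not $\PSO(8)$. By Propositions \ref{prop:sc} and \ref{prop:quot}, $Y_i/B$ is $3$-connected for all $B\subset C_i^r$. By induction and Corollary \ref{cor:red}, the same holds for the product of these $Y_i$ and any subgroup of $\prod C_i^r$. If one factor remains, take it as $K_1$ in Corollary \ref{cor:red} and use Proposition \ref{prop:pso8}.
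\end{proof}

\begin{remark}\label{rem:pso8}
There is a group with $\pi_3\neq0$ all of whose simple quotients are $\PSO(8)$. Let $S_d$ be the space of binary forms of degree $d$ over $\F_2$. Take $r=6$. Identify $\{\pm1\}^6$ with $S_5$, and the character group of the center of $\Spin(8)$ with $S_1$. Multiplication by the fifteen nonzero cubics $f$ gives maps $S_1\to S_4$. These embed $C=\hm(S_4,\{\pm1\})$ in the center of $\Spin(8)^{15}$, with surjective projections. We have $A=C^6=\hm(S_4,S_5)$.

Let $y_f$ be a lift of the sum of the eight characters in $fS_2$. Its intertwiners are signed translations, and its stabilizer is $\hm(S_1,fS_2)$. So $\phi\in A$ fixes $y=(y_f)_f$ exactly when $f$ divides $\phi(f\ell)$ for all $f$ and all $\ell\in S_1$. Comparing coprime cubics $f,f'$ with $f+f'$ shows that $\phi(f\ell)/f$ is then independent of $f$. It follows that $\phi$ is multiplication by a linear form. Thus $B=A_y$ has rank two.

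Let $h$ be an intertwiner at $y_f$ for a nonzero $\ell\in B$. Then $h^2$ is diagonal, equal to $1$ on one coset of $f\ell S_1$ in $fS_2$ and to $-1$ on the other. So $h$ has no fixed vector in the $\chi$-isotypic part of $\Lambda^2\R^8$ unless $\chi\in f\ell S_1$. The three planes $f\ell S_1$ meet only in the trivial character, which does not occur in $\Lambda^2\R^8$. Hence $y$ is isolated in $Y^B$. By Step 4 of Proposition \ref{prop:pso8}, $Y^B$ also contains points with larger stabilizer. Corollary \ref{cor:det} gives $\pi_3(Y/A)\neq0$.
\end{remark}

\section{Closed surfaces}\label{sec:closed}

Let $K$ be compact, simple and simply connected, with complexification $K_\C$, and fix a central element $c$. For a subgroup $H\subset K_\C$ put
$$R_g(H)=\Big\{x\in H^{2g}:\prod_{l=1}^g[x_{2l-1},x_{2l}]=c\Big\}.$$
Let $Y_g(K)=R_g(K)/K$ and $Y_g(K_\C)=R_g(K_\C)\quot K_\C$. We embed $R_1$ in $R_g$ by adding trivial entries.

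Choose a complex structure on the surface. Then $Y_g(K)$ is the projective moduli space of semistable $c$-twisted bundles \cite{AB}. It is a subvariety of the quasi-projective moduli space of semistable $c$-twisted Higgs bundles, which is homeomorphic to $Y_g(K_\C)$ \cite{Hi,Si}.

\begin{proposition}\label{prop:closed}
For $g\geq2$, the spaces $Y_g(K)$ and $Y_g(K_\C)$ are simply connected, and inclusion induces an isomorphism $H_2(Y_g(K))\cong H_2(Y_g(K_\C))\cong\Z$.
\end{proposition}

\begin{proof}
We begin with the following fact.
\begin{equation}\label{comp}
\parbox{0.82\textwidth}{For $h\in K$, every component of $R_g(K)^h$ or of $R_g(K_\C)^h$ meets $R_1(K)$.}
\end{equation}
The centralizer of $h$ is connected, so it is finitely covered by the product of a torus and a simply connected semisimple group $H$. A tuple in the fixed set lifts to this product, and its product of commutators is a central element $c'$ of $H$. The space $R_g(H)$ defined by $c'$ is connected \cite{Li}, and $c'$ is a commutator in the compact form of $H$. This proves \eqref{comp}.

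\emph{The compact case.} Consider connections on the $K/\sy{c}$-bundle of class $c$ over a surface of genus $g\geq1$. By \cite[\S10]{AB}, the stratum of Harder--Narasimhan type $\mu\neq0$ has complex codimension
$$d_\mu=\sum_{\alpha(\mu)>0}(\alpha(\mu)+g-1).$$
This is at least two if $g\geq2$.

We claim that it is also at least two for $g=1$, unless $K=\SU(m)$ and $c$ generates the center. Let $I$ be the set of simple roots which vanish on $\mu$, and let $2\rho_I$ be the sum of the positive roots they span. Then
$$d_\mu=\sum_{\alpha\notin I}\big(2-2\rho_I(\alpha^\vee)\big)\,\varpi_\alpha(\mu),$$
where $\alpha$ runs over simple roots. Each $\varpi_\alpha(\mu)$ is a positive multiple of $1/\mathrm{ord}(c)$. Each component $I'$ of $I$ is adjacent to some $\alpha\notin I$, and all coefficients of $2\rho_{I'}$ are at least $|I'|$. Hence $d_\mu\geq(\mathrm{rank}\,K+1)/\mathrm{ord}(c)$. This exceeds one outside the excluded case, which proves the claim.

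When all $d_\mu\geq2$, the semistable stratum is $2$-connected by transversality. It retracts onto the space of flat connections \cite{Ra}. The latter is a principal bundle over $R_g(K)$, whose structure group $\mathcal G$ consists of the based sections of the associated bundle with fiber $K$. Since $K$ is $2$-connected, $\mathcal G$ is connected and $\pi_1(\mathcal G)=H^2(\Sigma_{g,0};\pi_3K)$. So $R_g(K)$ is simply connected, and $\pi_2(R_g(K))=H^2(\Sigma_{g,0};\pi_3K)$. In particular, $Y_g(K)$ is simply connected for $g\geq2$.

The inclusion $R_1(K)\subset R_g(K)$ is induced by a map of surfaces of degree one. Outside the excluded case it is therefore $2$-connected. By \eqref{comp} and Lemma \ref{lem:ss}(a) for pairs, $H_2(Y_1(K))\to H_2(Y_g(K))$ is onto. Now $Y_1(K)$ is a weighted projective space \cite{FM}; for $c=1$ this is due to Looijenga. So $H_2(Y_g(K))$ is cyclic. It is infinite because $Y_g(K)$ is projective of positive dimension. The excluded case is that of vector bundles of coprime rank and degree with fixed determinant, where $H_2=\Z$ by \cite[\S9]{AB}.

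\emph{The complex case in rank one.} A strictly semistable Higgs bundle of rank two has a semistable underlying bundle. So the locus where the underlying bundle is unstable consists of smooth points. It has codimension at least $g$, by the description of its strata in \cite{Hi}. Its complement deformation retracts to $Y_g(K)$ by scaling the Higgs field. Thus $Y_g(K)\subset Y_g(K_\C)$ is $3$-connected.

\emph{The complex case in higher rank.} The variety $R=R_g(K_\C)$ is a finite \'etale cover of a component of $\hm(\pi_1\Sigma_{g,0},K_\C/\sy{c})$. By \cite{HSS}, it is a local complete intersection of dimension $(2g-1)\dim K$, and its singular locus has codimension at least four. By \cite{HL}, the inclusion of its smooth locus is therefore $2$-connected.

Let $R^\circ\subset R$ be the smooth open set of irreducible tuples whose centralizer is the center. We check that its complement has codimension at least two. Let $P=LU$ be a maximal parabolic subgroup. The dimension formula for $DL$ gives $\dim R_g(L)\leq(2g-1)\dim L+1$. On a dense open subset of $R_g(L)$ the action on $U/[U,U]$ is nontrivial, and there the fiber of $R_g(P)\to R_g(L)$ is a proper subvariety of $U^{2g}$. So the union of the conjugates of $R_g(P)$ has codimension at least $(2g-3)\dim U\geq2$. Irreducible tuples with a larger centralizer give fixed loci of finite groups acting effectively and symplectically on local slices. These also have codimension at least two.

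By \cite[Theorem II.6]{Fa}, the complement of the cotangent bundle of the regularly stable locus has codimension at least two in the Higgs moduli space. So $(R^\circ\cap K^{2g})/K\to R^\circ/K_\C$ is $2$-connected. The same then holds for the principal bundles $R^\circ\cap K^{2g}\to R^\circ$ over these spaces. It follows that $R_g(K)\to R$ is onto on $\pi_1$ and $\pi_2$. Thus $R$ is simply connected, and this inclusion is $2$-connected.

By \cite{Sc}, $R$ deformation retracts $K$-equivariantly to a Kempf--Ness set $N\supset R_g(K)$ with $N/K=Y_g(K_\C)$. So $Y_g(K_\C)$ is simply connected. By \eqref{comp} and Lemma \ref{lem:ss}(a) for the pair $(N,R_g(K))$, the map $\Z=H_2(Y_g(K))\to H_2(Y_g(K_\C))$ is onto. It is injective, because an ample class on the Higgs moduli space restricts to an ample class on $Y_g(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
There is a fibration $\fX_{g,0}(DG)\to\fX_{g,0}(G)\to(G/DG)^{2g}$ \cite{BLR}. Its monodromy is multiplication by central elements, which preserves each component of the fiber. So we may assume that $G$ is semisimple. Put $C=\pi_1(G)$ and $A=C^{2g}$. Then $X=Y/A$, where $Y$ is a product of $s$ spaces as in Proposition \ref{prop:closed}.

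An element of $A$ with only one nontrivial entry has a fixed point in $Y$. As in Lemma \ref{lem:J}(b), it suffices to see this in $\SU(m)$. If $[h,k]$ generates the center, then a suitable pair $(k,h^t)$ or $(h^t,k)$ has commutator $c$. Powers of $h$ multiply its entry $k$ by any central element. Hence $X$ is simply connected by Armstrong's theorem.

The group $A$ acts on each $Y_g(K)$ by algebraic automorphisms. So it acts trivially on $H_2(Y)=\Z^s$. By transfer, $H_2(Y)\to H_2(X)$ becomes an isomorphism when $|C|$ is inverted. This proves the formula for $\pi_2(X)$.

It remains to give an example with $F\neq0$. Let $d=4g+2$ and $s=d(d+1)/2-1$. Let $C$ be a vector space of dimension $d$ over $\F_2$, and let $\Theta=\sum u_iv_i$ be the hyperbolic quadratic form on $C^*$. Evaluating on sums of at most four basis vectors shows that $\Theta$ is the only nonzero quadratic form which vanishes on all zeros of $\Theta$. Since quadratic forms make up a space of dimension $s+1$, we can choose $s$ zeros $\lambda_1,\dots,\lambda_s$ with the same property. They span $C^*$, so they embed $C$ in $\{\pm1\}^s$. Take $G=\SU(2)^s/C$ and $c=1$. Then $A=\hm(C^*,V)$, where $V=H^1(\Sigma_{g,0};\F_2)$ carries the cup product $\omega$.

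If $v,w\in V$ fix a common point of $Y_g(\SU(2))$, then $\omega(v,w)=0$. This is clear if they are dependent. If they are independent, the adjoint bundle is the sum of the real line bundles with classes $v$, $w$ and $v+w$. Its second Stiefel--Whitney class is $\omega(v,w)$, and it vanishes.

So if $a,b\in A$ have a common fixed point in $Y$, the quadratic form $\lambda\mapsto\omega(a\lambda,b\lambda)$ vanishes at all the $\lambda_i$. It factors through a linear map to $V^2$, which has dimension $4g<d$. Hence it is not $\Theta$, and so it is zero.

Let $\kappa$ be a quadratic refinement of $\omega$. We have shown that for every $\lambda\in C^*$, the function $a\mapsto\kappa(a\lambda)$ is additive on all stabilizers. So it defines a linear form on the $\F_2$-vector space $H_0(\cH_1)$. The polarization of this function is $\omega\otimes(\lambda\otimes\lambda)$, and these polarizations span a space of dimension $s+1$. Every $a\in A$ has a fixed point, since every class in $V$ fixes a representation with values in a cyclic subgroup of order four. So a combination of our linear forms can factor through $A$ only if its polarization is zero. Therefore the kernel of $H_0(\cH_1)\to A$ has dimension at least $s+1$. By Lemma \ref{lem:ss}(a), $H_2(X)$ maps onto this kernel. Hence $F\neq0$.
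\end{proof}

\end{document}
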